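\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{proposition}{Proposition}[section]
\newenvironment{claimproof}{\par\noindent\textit{Proof of Claim.}\ }{\hfill$\diamond$\medskip}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\maxpartial}{\textnormal{\textsc{Maximum Partial List $H$-Coloring}}}
\newcommand{\maxlist}{\textnormal{\textsc{Maximum List $k$-Colorable Subgraph}}}
\newcommand{\kcol}{\textnormal{\textsc{$k$-Coloring}}}
\newcommand{\lst}{\textnormal{\texttt{list}}}
\newcommand{\wt}{\textnormal{\texttt{wt}}}
\newcommand{\opt}{\textnormal{\texttt{opt}}}

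\title{Maximum $k$-Colorable Subgraph on $P_5$-free graphs:\\ the exponent is $k^{3/2}$, up to logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of coloring $P_5$-free graphs up to logarithmic factors in the exponent. We show that \maxlist, and hence \kcol, can be solved on $P_5$-free graphs in $n^{\OO(k^{3/2}\log k)}$ time, and that under the Exponential Time Hypothesis already \kcol\ needs $n^{\Omega(k^{3/2}/\log k)}$ time. The best previous lower bound, by Rz\k{a}\.{z}ewski [2026], had an exponent linear in $k$. For an arbitrary loopless graph $H$ on $k$ vertices, we solve \maxpartial\ in $n^{\OO(k^2)}$ time. This improves the $n^{\OO(k^4)}$-time algorithm of Lokshtanov, Rz\k{a}\.{z}ewski, Saurabh, Sharma \& Zehavi [2024].
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $H$ be a loopless graph on $k$ vertices, which we call \emph{colors}. An instance of \maxpartial\ consists of a graph $G$, weights $\wt:V(G)\to\mathbb{Q}_{\geq 0}$ and lists $\lst:V(G)\to 2^{V(H)}$. A \emph{solution} is a set of vertices of $G$, each with a color from its list, such that adjacent vertices of the set have colors that are adjacent in $H$. We seek a solution of maximum weight.

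For $H=K_k$ we call the problem \maxlist. It contains \textsc{Maximum Weight Independent Set} ($k=1$), the dual of \textsc{Odd Cycle Transversal} ($k=2$), \textsc{List $k$-Coloring} and \kcol.

On graphs with no induced five-vertex path $P_5$, all these problems take polynomial time for each fixed $k$. This was proved for \kcol\ by Ho\`ang, Kami\'nski, Lozin, Sawada \& Shu~\cite{HKLSS}, for independent sets by Lokshtanov, Vatshelle \& Villanger~\cite{LVV}, and for \textsc{Odd Cycle Transversal} by Agrawal et al.~\cite{ALLRSS}. Lokshtanov, Rz\k{a}\.{z}ewski, Saurabh, Sharma \& Zehavi~\cite{LRSSZ} then handled every $H$, in $n^{\OO(k^4)}$ time. Independently, Henderson, Smith-Roberge, Spirkl \& Whitman~\cite{HSSW} handled $H=K_k$, also on $(P_5+rK_1)$-free graphs.

The question of how the running time must depend on $k$ goes back to~\cite{HKLSS}. Rz\k{a}\.{z}ewski~\cite{Rz} recently proved that \kcol\ is W[1]-hard even on $2P_2$-free graphs, and that the Exponential Time Hypothesis (ETH) excludes running time $f(k)\cdot n^{o(k)}$. We show that on $P_5$-free graphs the true exponent is $k^{3/2}$, up to logarithmic factors. Throughout, the constants in the $\OO$-notation are absolute.

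\begin{theorem}\label{thm:upper}
\maxlist\ can be solved in $n^{\OO(k^{3/2}\log k)}$ time on $P_5$-free graphs.
\end{theorem}

\begin{theorem}\label{thm:lower}
Assume ETH. There are $\alpha>0$ and $k_0$ such that, for every fixed $k\geq k_0$, no algorithm solves \kcol\ on $P_5$-free graphs in $\OO(n^{\alpha k^{3/2}/\log k})$ time.
\end{theorem}

For general $H$ we obtain two bounds. A \emph{cover} of $H$ is a family of independent sets of $H$ such that every vertex, and every pair of non-adjacent vertices, lies in one of them. The $k$ singletons cover $K_k$, so the second bound contains Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:general}
\maxpartial\ can be solved in $n^{\OO(k^2)}$ time on $P_5$-free graphs, where $k=|V(H)|$. Given a cover of $H$ of size $m\geq 2$, it can also be solved in $n^{\OO(m^{3/2}\log m)}$ time.
\end{theorem}

We do not know whether the exponent in Theorem~\ref{thm:upper} can be achieved for every $H$.

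We remark that Chudnovsky, King, Pilipczuk, Rz\k{a}\.{z}ewski \& Spirkl~\cite{CKPRS} solve \textsc{Maximum Partial $H$-Coloring} on $P_5$-free graphs in time polynomial in $n^{\omega(G)}$, where $\omega(G)$ is the clique number. In~\cite{Rz} this is quoted as an $n^{\OO(k)}$-time algorithm for \textsc{List $k$-Coloring}, which would make a linear exponent optimal. However, the result of~\cite{CKPRS} is for a fixed graph $H$, so the degree of the polynomial may depend on $H$. By Theorem~\ref{thm:lower}, under ETH it must.

To prove the upper bounds, we view a solution as a collection of independent sets. In Section~\ref{sec:bags} we attach to each independent set a family of separators, called bags, which avoid it and can be guessed with three vertices each. This step follows the use of minimal triangulations in~\cite{LVV} and of containers in~\cite{ACPRT}.

The main work is in Section~\ref{sec:decomposition}. There we show that for any $m$ independent sets the graph can be cut recursively so that every cut is sealed by $\OO(m^{3/2}\log m)$ bags in total. Cutting along one non-neighborhood costs one bag for each independent set, which leads to about $m^2$ bags. We save a factor of about $\sqrt m$ by a dichotomy. If about $\sqrt m$ of the non-neighborhoods can be chosen around pairwise non-adjacent vertices, then they can be cut off together for little more than the price of one. Otherwise, all the remaining cuts together contain no large induced matching, and this makes them cheap.

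The decomposition depends on the unknown optimum. In Section~\ref{sec:algorithm} we give an algorithm that only needs it to exist, and we prove Theorems~\ref{thm:upper} and~\ref{thm:general}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. There each color is reused in about $\sqrt k$ gadgets, which are joined along the $\Theta(k^{3/2})$ incidences of a projective plane.

\section{Preliminaries}\label{sec:prelims}

We write $V=V(G)$ and $n=|V|$, and we assume $n\geq k\geq 2$. We suppress polynomial factors in the encoding length of the weights. In Sections~\ref{sec:prelims}--\ref{sec:algorithm} the graph $G$ is $P_5$-free.

For $X\subseteq V$, the sets $N(X)$ and $N[X]$ are the open and the closed neighborhood of $X$ in $G$. We identify components with their vertex sets, and we call $X$ \emph{connected} if $G[X]$ is connected. Two vertex sets \emph{touch} if they intersect or are joined by an edge, and are \emph{anticomplete} otherwise. A vertex is \emph{complete} to $X$ if it is adjacent to all of $X$.

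By $\delta(X)$ we denote the set of edges with exactly one end in $X$. For a set $F$ of edges, $F[X]$ consists of the edges of $F$ with both ends in $X$. An \emph{induced matching} is a set of pairwise anticomplete edges of $G$, and $\nu(F)$ is the largest size of an induced matching contained in $F$.

A connected set $D$ is \emph{detached} if every vertex of $N(D)$ has a neighbor outside $N[D]$. In particular, the components of $G$ are detached.

\begin{lemma}\label{lem:basic}
Let $q\in V$ and let $D$ be a detached set.
\begin{enumerate}[label=(\alph*)]
\item $\nu(\delta(N(q)))\leq 1$.
\item $\nu(\delta(D))\leq 1$.
\item If $q\in D$, then every component of $G[D\setminus N[q]]$ is detached.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $xy$ and $x'y'$ are anticomplete, with $x,x'\in N(q)$ and $y,y'\notin N(q)$, then $y,x,q,x',y'$ is an induced $P_5$.

(b) Let $dy$ and $d'y'$ be anticomplete, with $d,d'\in D$ and $y,y'\in N(D)$. If some $z\notin N[D]$ is adjacent to both $y$ and $y'$, then $d,y,z,y',d'$ is an induced $P_5$. Otherwise take neighbors $z$ of $y$ and $z'$ of $y'$ outside $N[D]$. If $z$ and $z'$ are adjacent, then $d,y,z,z',y'$ is an induced $P_5$. If not, they extend a shortest $y$--$y'$ path through $D$ to an induced path on at least five vertices.

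(c) Let $D'$ be such a component and let $y\in N(D')$. If $y\in D$, then $y$ is adjacent to $q\notin N[D']$. Otherwise $y$ has a neighbor outside $N[D]\supseteq N[D']$.
\end{proof}

A \emph{minimal triangulation} of $G$ is an inclusion-minimal chordal supergraph of $G$ on the same vertex set. We need the following standard facts.

\begin{proposition}[see~\cite{BT}]\label{prop:pmc}
Let $G'$ be a minimal triangulation of $G$ and let $\Omega$ be a maximal clique of $G'$.
\begin{enumerate}[label=(\alph*)]
\item No component $D$ of $G-\Omega$ has $N(D)=\Omega$. Any two vertices of $\Omega$ that are non-adjacent in $G$ both lie in $N(D)$ for some component $D$ of $G-\Omega$.
\item For every clique $X$ of $G'$, the graphs $G-X$ and $G'-X$ have the same components.
\end{enumerate}
\end{proposition}

\begin{proposition}[see~\cite{Gol}]\label{prop:trees}
Every chordal graph has a \emph{clique tree}: a tree on its maximal cliques in which the cliques containing any given vertex form a subtree. The intersection graph of a family of subtrees of a forest is chordal. If the family has no $r+1$ pairwise disjoint members, then some $r$ nodes meet all its members.
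\end{proposition}

\begin{lemma}\label{lem:opposite}
Let $\Omega$ be as in Proposition~\ref{prop:pmc} and let $D$ be a component of $G-\Omega$. Then $G-N(D)$ has a component $D^*\neq D$ with $\Omega\setminus N(D)\subseteq D^*$ and $N(D^*)=N(D)$. Every vertex of $N(D)$ is complete to $D$ or to $D^*$.
\end{lemma}
\begin{proof}
Pick $x\in\Omega\setminus N(D)$ and let $D^*$ be its component in $G-N(D)$. Every other vertex of $\Omega$ is adjacent to $x$, or is joined to $x$ through a component of $G-\Omega$ other than $D$. This gives the first assertion. If $y\in N(D)$ is complete to neither $D$ nor $D^*$, then each of them contains an edge with exactly one end adjacent to $y$. These two edges and $y$ induce a $P_5$.
\end{proof}

\section{Separators that avoid an independent set}\label{sec:bags}

Let $S$ be a maximal independent set of $G$. Turning $V\setminus S$ into a clique makes $G$ chordal. Hence $G$ has a minimal triangulation $G'$ with no new edge incident to $S$, and we fix one. A maximal clique $\Omega$ of $G'$ has at most one vertex in $S$. We put
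\[
B(\Omega)=\begin{cases}\Omega & \text{if } \Omega\cap S=\emptyset,\\ N(s) & \text{if } \Omega\cap S=\{s\}.\end{cases}
\]
The sets $B(\Omega)$ are the \emph{bags} of $S$. They are disjoint from $S$, and $\Omega\setminus S\subseteq B(\Omega)$.

Let $\mathcal Z$ be the family of all sets of the forms
\[
N(u)\qquad\text{and}\qquad N(u)\cup N(v)\cup N\bigl(V\setminus N[\{u,v,x\}]\bigr),\qquad u,v,x\in V.
\]
This family has $\OO(n^3)$ members and does not depend on $S$.

\begin{lemma}\label{lem:container}
Every bag of $S$ is contained in a member of $\mathcal Z$ that is disjoint from $S$.
\end{lemma}
\begin{proof}
This is clear for the bags $N(s)$, so consider a bag $\Omega$ with $\Omega\cap S=\emptyset$. As $S$ is maximal, every component of $G-\Omega$ meets $S$, and every vertex of $\Omega$ has a neighbor in some component. Choose $x\in\Omega$ for which the set of components containing a neighbor of $x$ is inclusion-minimal. Call these components \emph{near} and the others \emph{far}.

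Let $D$ be any near component and let $y\in\Omega\setminus N(D)$. By the choice of $x$, the vertex $y$ has a neighbor in a far component $D'$. We note two consequences.
\begin{itemize}
\item The vertices $x$ and $y$ are adjacent. Otherwise they are joined by an induced path through a component other than $D$ and $D'$. A neighbor of $x$ in $D$ and a neighbor of $y$ in $D'$ extend it to an induced path on at least five vertices.
\item We have $D'\subseteq D^*$, because $y\in D^*$. So $x$ is not complete to $D^*$, and by Lemma~\ref{lem:opposite} it is complete to $D$.
\end{itemize}
Since $\Omega\setminus N(D)$ is never empty, $x$ is complete to every near component. Now fix $D$ and $D'$ as above. The set $V\setminus N[x]$ consists of the far components and a subset of $N(D)$.

Pick $u\in S\cap D$ and $v\in S\cap D'$. Then $v\in D^*$. Also $u\in (D')^*$, since $u$ is adjacent to $x\in\Omega\setminus N(D')$. By Lemma~\ref{lem:opposite},
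\[
N(D)\cup N(D')\subseteq N(u)\cup N(v).
\]
Therefore $T=V\setminus N[\{u,v,x\}]$ is the union of $D'\setminus N[v]$ and all far components other than $D'$. It follows that $N(T)\subseteq\Omega\cup N(v)$, so $Z=N(u)\cup N(v)\cup N(T)$ is disjoint from $S$. A vertex of $\Omega$ outside $N(D)\cup N(D')$ has a neighbor in a far component other than $D'$, so it lies in $N(T)$. Hence $\Omega\subseteq Z$.
\end{proof}

\begin{lemma}\label{lem:bags}
The bags of $S$ have the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every bag $B$ satisfies $\nu(\delta(B))\leq 2$.
\item Let $\mathcal F$ be a family of connected sets of size at least two, with no $r+1$ pairwise anticomplete members. Then the union of at most $r$ bags meets every member of $\mathcal F$.
\item If $Y$ is a union of bags, then every bag meets at most one component of $G-Y$.
\item For every finite multiset $\mathcal M$ of bags there is a bag $C$, called a \emph{center} of $\mathcal M$, such that every component of $G-C$ meets at most $|\mathcal M|/2$ members of $\mathcal M$.
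\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $B=N(s)$ use Lemma~\ref{lem:basic}(a). Let $B=\Omega$, and suppose that $x_1y_1,x_2y_2,x_3y_3$ is an induced matching with $x_i\in\Omega$ and $y_i\notin\Omega$. Take a component $D$ of $G-\Omega$ with $x_1,x_2\in N(D)$. Each of $D$ and $D^*$ contains $y_1$ or $y_2$, since otherwise $y_1$ and $y_2$ extend a shortest $x_1$--$x_2$ path through it to an induced path on at least five vertices. Say $y_1\in D$ and $y_2\in D^*$. Then $x_2$ is not complete to $D$, so it is complete to $D^*\supseteq\Omega\setminus N(D)$. Hence $x_3\in N(D)$. But then $x_3$ is complete to $D$ or to $D^*$, and so adjacent to $y_1$ or $y_2$, a contradiction.

(b) Fix a clique tree of $G'$. The cliques meeting a connected set form a subtree, and touching sets give intersecting subtrees. By Proposition~\ref{prop:trees}, at most $r$ cliques meet all members of $\mathcal F$. If $\Omega$ meets a connected set of size at least two, then so does $B(\Omega)$.

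(c) For a bag $N(s)$ this holds because $s\notin Y$. So let the bag be $\Omega$, and let $x,y\in\Omega\setminus Y$ be non-adjacent in $G$. Take a component $D$ of $G-\Omega$ with $x,y\in N(D)$, and let $E\in\{D,D^*\}$ be a set to which $x$ is complete. It suffices to show that $E\cap Y=\emptyset$, for then $x$ and $y$ are joined through $E$.

Suppose that $z\in E$ lies in a bag $B\subseteq Y$. There is a maximal clique $\Omega'\ni z$ with $B(\Omega')=B$; if $B=N(s)$, take any maximal clique containing $s$ and $z$. The set $N(E)=N(D)$ is a clique of $G'$, so Proposition~\ref{prop:pmc}(b) gives $\Omega'\subseteq N[E]$. In $G'$, the vertex $x$ is adjacent to all other vertices of $N[E]$. Thus $x\in\Omega'\setminus S\subseteq B\subseteq Y$, a contradiction.

(d) Write the members of $\mathcal M$ as $B(\Omega_i)$. Choose a node $\Omega$ of the clique tree such that each branch at $\Omega$ contains at most half of the $\Omega_i$, and put $C=B(\Omega)$. Let $E$ be a component of $G-C$. If $E$ meets $\Omega$, then $E$ is a single vertex of $S$ and meets no bag. Otherwise all cliques meeting $E$ lie in one branch. It remains to note that if $B(\Omega_i)$ meets $E$, then so does $\Omega_i$. Indeed, if $s\in\Omega_i\cap S$ has a neighbor in $E$, then $s\in E$, because $s\notin C$.
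\end{proof}

\section{Decomposing the graph for many independent sets at once}\label{sec:decomposition}

Throughout this section, $S_1,\ldots,S_m$ are maximal independent sets of $G$, where $m\geq 2$, each with a fixed family of bags. We refer to the bags of $S_c$ as \emph{$c$-bags}. A family of bags \emph{hits} a set $F$ of edges if every edge of $F$ has an end in one of the bags. Let $\tau_c(F)$ be the least number of $c$-bags that hit $F$, and define the \emph{cost} of $F$ as
\[
\tau(F)=\sum_{c=1}^m\tau_c(F).
\]
The cost is monotone and subadditive. By Lemma~\ref{lem:bags}(b),
\begin{equation}\label{eq:nu}
\tau_c(F)\leq\nu(F)\quad\text{for every $c$, and so}\quad\tau(F)\leq m\cdot\nu(F).
\end{equation}

A \emph{partition tree} is a rooted tree whose nodes are non-empty subsets of $V$, whose root is $V$, and in which every non-leaf node has two children that partition it. Our goal is the following lemma. The constructions in its proof are used only in the analysis.

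\begin{lemma}\label{lem:tree}
There is a partition tree whose leaves are singletons and in which every node $A$ satisfies $\tau(\delta(A))=\OO(m^{3/2}\log m)$.
\end{lemma}

By Lemma~\ref{lem:basic}(a), cutting off one non-neighborhood costs at most $m$. We first show that cutting off the non-neighborhoods of all vertices of an independent set costs little more.

\begin{lemma}\label{lem:peel}
Let $R\subseteq V$, and let $I$ be an independent set of size $p\leq m$. There is an ordering $v_1,\ldots,v_p$ of $I$ such that, with $R_0=R$ and $R_i=R_{i-1}\cap N(v_i)$, the set
\[
F=\bigcup_{i=1}^p\delta(N(v_i))[R_{i-1}]
\]
has cost $\OO(m\log m)$.
\end{lemma}
\begin{proof}
Choose $v_1$ arbitrarily and order the remaining vertices uniformly at random. It suffices to show that the expectation of $\tau_c(F)$ is $\OO(\log m)$ for every $c$. Fix $c$. For every $v\in I$ choose a $c$-bag $B_v$ that hits $\delta(N(v))$.

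We reveal the order one vertex at a time and buy bags that hit $F$. We begin by buying $B_{v_1}$. Suppose that $v_1,\ldots,v_i$ have been revealed. A \emph{witness} for an unrevealed vertex $v$ is an edge of $\delta(N(v))[R_i]$ that is not hit by the bags bought so far. The vertex $v$ is \emph{live} if it has a witness. A vertex that stops being live never becomes live again.

If $v_{i+1}$ is not live, we buy nothing. If it is live, we make a \emph{purchase}: we buy $B_{v_{i+1}}$ and a center $C$ of the multiset $\{B_v: v\text{ is live}\}$. The center is chosen before $v_{i+1}$ is revealed. At the end, the bags we have bought hit $F$.

\begin{claim}\label{claim:drop}
Suppose that $t$ vertices are live, and condition on $v_{i+1}$ being one of them. Then the expected number of live vertices after the purchase is at most $3t/4$.
\end{claim}
\begin{claimproof}
For distinct live vertices $v$ and $v'$, say that $v'$ \emph{survives} $v$ if $v'$ stays live when $v_{i+1}=v$. In this case $v'$ has a witness inside $N(v)\setminus C$. By Lemma~\ref{lem:bags}(c), the bag $B_{v'}$ meets only one component of $G-C$, and the witness lies in that component.

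Suppose that $v$ and $v'$ survive each other, and that $B_v$ and $B_{v'}$ meet different components. Then the two witnesses are anticomplete. Let $y$ be the end of the witness for $v$ that is not adjacent to $v$, and define $y'$ for $v'$ in the same way. Both $y$ and $y'$ lie in $R_i\subseteq N(v_1)$, so $v,y',v_1,y,v'$ is an induced $P_5$.

Hence two vertices can survive each other only if their bags meet the same component. Since $C$ is a center, there are at most $t^2/4$ such unordered pairs. So there are at most $\binom t2+t^2/4\leq 3t^2/4$ ordered pairs $(v,v')$ in which $v'$ survives $v$. The claim follows, as $v_{i+1}$ is uniform among the $t$ live vertices.
\end{claimproof}

Let $t_j$ be the number of live vertices right after the $j$-th purchase, with $t_j=0$ if there is no such purchase. By Claim~\ref{claim:drop}, its expectation is at most $m(3/4)^j$. A further purchase requires $t_j\geq 1$. Thus the expected number of purchases is at most $1+\sum_{j\geq 1}\min\{1,m(3/4)^j\}=\OO(\log m)$.
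\end{proof}

Given a connected set $D$, call a connected subset of $D$ \emph{small} if it is a singleton or is anticomplete to some vertex of $D$. Connected subsets of small sets are small. For a set $F$ of edges, $G[D]-F$ denotes the graph $G[D]$ with these edges deleted.

\begin{lemma}\label{lem:small}
For every connected set $D$ there is a set $F$ of edges, of cost $\OO(m^{3/2}\log m)$, such that every component of $G[D]-F$ is small.
\end{lemma}
\begin{proof}
The connected subsets of $D$ that are not small have at least two vertices each and pairwise touch. By Lemma~\ref{lem:bags}(b), for every $c$ there is a $c$-bag $B_c$ that meets all of them. So every connected subset of $D\setminus B_c$ is small.

We start from a solution that is too expensive. Let $F_0$ consist of the edges of $G[D]$ that lie in some $\delta(B_c)$, together with those that have both ends in $\bigcap_c B_c$. A component of $G[D]-F_0$ is a singleton or avoids some $B_c$, so it is small. By Lemma~\ref{lem:bags}(a) and~\eqref{eq:nu}, we have $\tau_c(F_0)\leq 2m+1$ for every $c$.

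Put $\lambda=4\lceil\sqrt m\log_2 m\rceil$. We maintain a set $F$ of edges, a set $R\subseteq D$ and, for every $c$, a family $\mathcal M_c$ of $c$-bags that hits $F_0[R]$. Initially $F=\emptyset$, $R=D$ and $|\mathcal M_c|\leq 2m+1$. An index $c$ is \emph{active} if $|\mathcal M_c|>\lambda$. For an active $c$, let $C_c$ be a center of $\mathcal M_c$ and put
\[
W_c=R\setminus(B_c\cup C_c).
\]

\medskip\noindent\textbf{Peeling step.} Suppose that some independent set $I\subseteq R$ meets $W_c$ for at least $\lambda$ active indices $c$. We may assume $|I|\leq m$. Apply Lemma~\ref{lem:peel} to $R$ and $I$, add the resulting edges to $F$, and replace $R$ by $R_p$.

The new edges separate each set $R_{i-1}\setminus R_i$ from $R_i$. This set contains no neighbor of $v_i\in D$, so all its connected subsets are small.

For each active $c$ with $I\cap W_c\neq\emptyset$, pick $v\in I\cap W_c$, and let $E$ be the component of $G-C_c$ containing $v$. Then $R_p\subseteq N(v)\subseteq C_c\cup E$. Therefore $F_0[R_p]$ is hit by $C_c$ together with the members of $\mathcal M_c$ that meet $E$. We let these bags be the new $\mathcal M_c$. Their number is at most $1+|\mathcal M_c|/2\leq\frac34|\mathcal M_c|$.

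We repeat the peeling step for as long as possible, recomputing the active indices and the sets $C_c$ and $W_c$ each time. Every family $\mathcal M_c$ is replaced $\OO(\log m)$ times, and every step replaces at least $\lambda$ families. So there are $\OO(m\log m/\lambda)$ steps, of total cost $\OO(m^2\log^2m/\lambda)$.

\medskip\noindent\textbf{Final step.} When no peeling step applies, let $W$ be the union of the sets $W_c$ over the active indices $c$. Add to $F$ the sets
\[
F_1=\bigcup_{c\text{ active}}\delta(W_c)[R]\qquad\text{and}\qquad F_2=F_0[R\setminus W].
\]
If a component of $G[R]-(F_1\cup F_2)$ meets some $W_c$, then it lies in $W_c$ and so avoids $B_c$. Otherwise it lies in a component of $G[D]-F_0$. In both cases it is small. Hence all components of $G[D]-F$ are small.

For an active $c$ we have $R\setminus W\subseteq B_c\cup C_c$, so $\tau_c(F_2)\leq 2$. For any other $c$ we have $\tau_c(F_2)\leq|\mathcal M_c|\leq\lambda$.

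Finally, we claim that $\nu(F_1)<4\lambda$. Since $\delta(W_c)[R]\subseteq\delta(B_c)\cup\delta(C_c)$, Lemma~\ref{lem:bags}(a) shows that an induced matching has at most four edges in $\delta(W_c)[R]$. An induced matching of size $4\lambda$ in $F_1$ would thus contain $\lambda$ edges that leave the sets $W_c$ for $\lambda$ different active indices $c$. Their ends in these sets would form an independent set to which the peeling step applies. This proves the claim, and~\eqref{eq:nu} gives $\tau(F_1\cup F_2)\leq 5\lambda m$.

Altogether $\tau(F)=\OO(m^2\log^2m/\lambda+\lambda m)=\OO(m^{3/2}\log m)$.
\end{proof}

We will apply Lemma~\ref{lem:small} recursively. The next lemma keeps the costs from accumulating.

\begin{lemma}\label{lem:additive}
For every set $F$ of edges and every $X\subseteq V$,
\[
\tau(F[X])+\tau(F[V\setminus X])\leq\tau(F)+2\tau(\delta(X)).
\]
\end{lemma}
\begin{proof}
Fix $c$. Take $\tau_c(\delta(X))$ many $c$-bags that hit $\delta(X)$, and let $Y$ be their union. Every component of $G-Y$ lies in $X$ or in $V\setminus X$. By Lemma~\ref{lem:bags}(c), no $c$-bag meets both $X\setminus Y$ and $(V\setminus X)\setminus Y$. So each bag of a smallest family hitting $F$ is needed on at most one side, once the bags forming $Y$ are used on both sides. Now sum over $c$.
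\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Let $K_0=\OO(m^{3/2}\log m)$ be the bound in Lemma~\ref{lem:small}. Put $K_1=K_0+m$ and $K=2K_1+6m$.

\begin{claim}\label{claim:split}
Every set $A$ with $|A|\geq 2$ and $\tau(\delta(A))\leq K$ has a partition into proper subsets such that $\tau(\delta(A'))\leq K$ for every part $A'$, and $\tau(\delta(A''))\leq K+K_1$ for every union $A''$ of parts.
\end{claim}
\begin{claimproof}
Let $F=\delta(A)$. If $\tau(F)\leq K-m$, split off any single vertex. This works because the edges at one vertex have cost at most $m$. So assume that $\tau(F)>K-m$.

We construct a partition $\mathcal P$ of $V$ such that the edges between different parts have cost at most $K_1$, and $\tau(F[X])\leq K/2+2m$ for every $X\in\mathcal P$. If $\tau(F[D])\leq K/2$ for all detached sets $D$, the components of $G$ will do. Otherwise let $D$ be an inclusion-minimal detached set with $\tau(F[D])>K/2$. Let $\mathcal P$ consist of $V\setminus D$ and the small sets that Lemma~\ref{lem:small} gives for $D$.

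By Lemma~\ref{lem:basic}(b) we have $\tau(\delta(D))\leq m$, so the edges between parts cost at most $K_1$. Lemma~\ref{lem:additive} gives $\tau(F[V\setminus D])\leq K/2+2m$. By Lemma~\ref{lem:basic}(c), a small set $X$ is a singleton or lies in a detached proper subset of $D$. Hence $\tau(F[X])\leq K/2$.

Partition $A$ into the non-empty sets $A\cap X$ with $X\in\mathcal P$. Every edge of $\delta(A\cap X)$ lies in $F[X]$ or joins two parts of $\mathcal P$. Therefore
\[
\tau(\delta(A\cap X))\leq K/2+2m+K_1=K-m.
\]
In particular $A\cap X\neq A$. An edge leaving a union of these sets lies in $F$ or joins two parts of $\mathcal P$, which gives the bound $K+K_1$.
\end{claimproof}

Start with $A=V$, for which $\delta(A)=\emptyset$. Apply Claim~\ref{claim:split}, arrange the parts as the leaves of an arbitrary binary tree below $A$, and recurse on the parts.
\end{proof}

\section{Proofs of Theorems~\ref{thm:upper} and~\ref{thm:general} by merging partial solutions}\label{sec:algorithm}

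The \emph{conflict graph} $\Gamma$ of an instance has a vertex $(v,c)$, of weight $\wt(v)$, for every $v\in V$ and $c\in\lst(v)$. Two distinct vertices $(u,c)$ and $(v,c')$ are adjacent if $u=v$, or if $uv\in E(G)$ and $cc'\notin E(H)$. The latter includes the case $c=c'$. The solutions are exactly the independent sets of $\Gamma$.

Scale the weights to integers, multiply them by $2^{|V(\Gamma)|}$, and add $2^{i-1}$ to the weight of the $i$-th vertex of $\Gamma$. Now all weights are positive, and distinct sets have distinct weights. For $W\subseteq V(\Gamma)$, let $\opt(W)$ be the unique heaviest independent subset of $W$. The set $I^*=\opt(V(\Gamma))$ is optimal for the original weights as well. If $W$ is a union of two independent sets, then $\Gamma[W]$ is bipartite, and $\opt(W)$ can be found by a minimum cut computation.

For $A\subseteq V$, let $\widehat A$ be the set of vertices $(v,c)$ of $\Gamma$ with $v\in A$. A set $U\subseteq V(\Gamma)$ \emph{seals} $A$ if $I^*\subseteq U$ and $\Gamma$ has no edge between $U\cap\widehat A$ and $U\setminus\widehat A$.

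Algorithm~\ref{alg:merge} stores one solution for each member of a given family $\mathcal U$ and repeatedly merges the stored solutions. Merging two independent sets optimally is the crossover operation of Aggarwal, Orlin \& Tai~\cite{AOT}. Breaking ties so that stored solutions agree with one fixed optimum is an idea of Abrishami et al.~\cite{ACPRT}.

\begin{algorithm}[ht]
\caption{Merging partial solutions}\label{alg:merge}
\begin{algorithmic}[1]
\REQUIRE The weighted graph $\Gamma$ and a family $\mathcal U\subseteq 2^{V(\Gamma)}$
\ENSURE An independent set of $\Gamma$
\STATE Set $I_U=\emptyset$ for every $U\in\mathcal U$.
\FOR{$h=1,\ldots,n$}
\STATE Let $\mathcal I$ consist of all current sets $I_U$ and all subsets of $V(\Gamma)$ of size at most one.\label{line:pool}
\FORALL{$U\in\mathcal U$ and $I,I'\in\mathcal I$}
\STATE Update $I_U=\opt\bigl(I_U\cup\opt(U\cap(I\cup I'))\bigr)$.\label{line:merge}
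\ENDFOR
\ENDFOR
\RETURN the heaviest set among the sets $I_U$ and the members of $\mathcal I$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:merge}
Algorithm~\ref{alg:merge} runs in time polynomial in $n+|\mathcal U|$. It returns $I^*$ whenever there is a partition tree in which every non-leaf node is sealed by a member of $\mathcal U$ and every leaf $A$ satisfies $|I^*\cap\widehat A|\leq 1$.
\end{lemma}
\begin{proof}
Both calls to $\opt$ in Line~\ref{line:merge} are made on unions of two independent sets, which gives the running time. Note also that $I_U\subseteq U$ at all times.

\begin{claim}\label{claim:exchange}
If $U$ seals $A$ and $I^*\cap\widehat A\subseteq W\subseteq U$, then $I^*\cap\widehat A\subseteq\opt(W)$.
\end{claim}
\begin{claimproof}
Let $I=\opt(W)$. Since $U$ seals $A$, the sets $(I\setminus\widehat A)\cup(I^*\cap\widehat A)$ and $(I^*\setminus\widehat A)\cup(I\cap\widehat A)$ are independent, and the first lies in $W$. By the optimality of $I$ and $I^*$, the sets $I\cap\widehat A$ and $I^*\cap\widehat A$ have the same weight. So they are equal.
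\end{claimproof}

Let $A$ be a node of height $h\geq 1$, sealed by $U\in\mathcal U$. We show by induction on $h$ that $I^*\cap\widehat A\subseteq I_U$ at all times after round $h$. Let $A_1$ and $A_2$ be the children of $A$. In round $h$, the family $\mathcal I$ of Line~\ref{line:pool} contains sets $I\supseteq I^*\cap\widehat{A}_1$ and $I'\supseteq I^*\cap\widehat{A}_2$. For a child that is a leaf, this is a set of size at most one. For any other child, it is given by the induction hypothesis. By two applications of Claim~\ref{claim:exchange}, the update for $U,I,I'$ puts $I^*\cap\widehat A$ into $I_U$. By the same claim, no later update removes it.

The tree has height less than $n$. So at the end some candidate for the output contains $I^*$, and therefore equals $I^*$.
\end{proof}

A \emph{restriction} is a pair $(J,Z)$ with $J\subseteq V(H)$ and $Z\subseteq V$. It removes from $\Gamma$ all vertices $(v,c)$ with $v\in Z$ and $c\in J$. It is \emph{valid} if it removes no vertex of $I^*$. Let $\mathcal U_r$ be the family of subsets of $V(\Gamma)$ that remain after at most $r$ restrictions taken from a prescribed list. Our lists will have size $n^{\OO(1)}$, so Algorithm~\ref{alg:merge} runs on $\mathcal U_r$ in $n^{\OO(r)}$ time.

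A set of restrictions \emph{clears} a set $F\subseteq E(G)$ if no edge $(u,c)(v,c')$ of $\Gamma$ with $uv\in F$ remains after applying them. If valid restrictions clear $\delta(A)$, then what remains of $V(\Gamma)$ seals $A$.

\begin{proof}[Proof of Theorem~\ref{thm:upper} and of the second part of Theorem~\ref{thm:general}]
Let $J_1,\ldots,J_m$ be a cover of $H$. We may assume $m\leq k^2$. The list consists of the restrictions $(J_i,Z)$ with $Z\in\mathcal Z$.

The vertices that $I^*$ colors with colors from $J_i$ form an independent set of $G$. Extend it to a maximal independent set $S_i$. Let $A$ be a node of the tree that Lemma~\ref{lem:tree} gives for $S_1,\ldots,S_m$. For each $i$, take $\tau_i(\delta(A))$ many $i$-bags that hit $\delta(A)$. By Lemma~\ref{lem:container}, each of them lies in a set $Z\in\mathcal Z$ disjoint from $S_i$, and the restriction $(J_i,Z)$ is valid.

These restrictions clear $\delta(A)$. Indeed, if $(u,c)(v,c')$ is an edge of $\Gamma$ with $uv\in\delta(A)$, then $c,c'\in J_i$ for some $i$, and $u$ or $v$ lies in a chosen $i$-bag. Hence Lemma~\ref{lem:merge} applies to $\mathcal U_r$ with $r=\OO(m^{3/2}\log m)$.
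\end{proof}

For the first part of Theorem~\ref{thm:general} we use a simpler tree, and a way to clear $\delta(N(q))$ that is due to~\cite[Claim~3.1]{LRSSZ}. We include its short proof.

\begin{lemma}\label{lem:clear}
There is a list of $n^{\OO(1)}$ restrictions, computable in polynomial time, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every $q\in V$, at most $2k$ valid restrictions from the list clear $\delta(N(q))$.
\item For every detached set $D$, at most $k^2$ valid restrictions from the list clear $\delta(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The list consists of all restrictions of the forms used below.

(a) Fix a color $c$, and let $X_c$ be the set of vertices of $N(q)$ that $I^*$ colors with $c$. Choose a minimal $X\subseteq X_c$ with $N(X_c)\setminus N(q)\subseteq N(X)$. We claim that $|X|\leq 2$. Otherwise there are $x_1,x_2,x_3\in X$ and $y_1,y_2\notin N[q]$ such that $x_i$ is the only neighbor of $y_i$ in $X$, for $i=1,2$. If $y_1$ and $y_2$ are adjacent, then $y_2,y_1,x_1,q,x_3$ is an induced $P_5$. If not, then $y_1,x_1,q,x_2,y_2$ is one.

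Put $T=V\setminus(N(q)\cup N(X))$. The restrictions
\[
\bigl(\{c':cc'\notin E(H)\},\,N(X)\bigr)\qquad\text{and}\qquad\bigl(\{c\},\,N(q)\cap N(T)\bigr)
\]
are valid. Consider an edge $(x,c)(y,c')$ of $\Gamma$ with $x\in N(q)$ and $y\notin N(q)$. If $y\in N(X)$, the first restriction removes $(y,c')$. Otherwise the second removes $(x,c)$. Doing this for every $c$ clears $\delta(N(q))$.

(b) Let $c$ and $c'$ be equal or non-adjacent colors. Extend the set of vertices that $I^*$ colors with $c$ or $c'$ to a maximal independent set of $G$. By Lemmas~\ref{lem:basic}(b) and~\ref{lem:bags}(b), one of its bags hits $\delta(D)$. Lemma~\ref{lem:container} turns this bag into a valid restriction $(\{c,c'\},Z)$ with $Z\in\mathcal Z$. Doing this for all such pairs clears $\delta(D)$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:general}]
Let $S\subseteq V$ be the set of vertices colored by $I^*$. Every clique in $S$ has at most $k$ vertices. Call a set $A$ \emph{regular} if there are a detached set $D$ and a clique $Q\subseteq S$ such that $A$ is a component of $G[D\cap\bigcap_{q\in Q}N(q)]$. In this case
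\[
\delta(A)\subseteq\delta(D)\cup\bigcup_{q\in Q}\delta(N(q)).
\]
The components of $G$ are regular, with $Q=\emptyset$.

Suppose that $A$ is regular, $|A|\geq 2$ and $s\in A\cap S$. Partition $A$ into $\{s\}$, the components of $G[A\cap N(s)]$, and the components of $G[A\setminus N[s]]$. A part of the second kind is regular, as shown by $D$ and $Q\cup\{s\}$. A part of the third kind is regular, as shown by $Q$ and the component of $G[D\setminus N[s]]$ containing it, which is detached by Lemma~\ref{lem:basic}(c). All edges between different parts lie in $\delta(N(s))$. So by Lemma~\ref{lem:clear}, the edges leaving any union of parts are cleared by at most $k^2+2k(k+1)$ valid restrictions.

Start from the components of $G$ and apply this partition recursively, stopping at singletons and at sets disjoint from $S$. Arrange the components of $G$, and the parts of each partition, in binary trees. In the resulting partition tree, every node is sealed by a member of $\mathcal U_r$ with $r=\OO(k^2)$. Lemma~\ref{lem:merge} completes the proof.
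\end{proof}

\section{Proof of Theorem~\ref{thm:lower} by routing constraints through a projective plane}\label{sec:lower}

An instance of \textsc{2-CSP} consists of a graph whose vertices are variables with domain $\{1,\ldots,d\}$, and a set of forbidden pairs of values for every edge. We call the edges \emph{constraints}. The question is whether some assignment avoids all forbidden pairs. We use the following form of a lower bound of Marx~\cite{Marx}, and a theorem of Haxell.

\begin{proposition}[\cite{KMPS}]\label{prop:csp}
Assume ETH. There are $\beta>0$ and $r_0$ such that, for every fixed even $r\geq r_0$, no algorithm solves \textsc{2-CSP} on $3$-regular graphs with $r$ vertices in $\OO(d^{\beta r/\log r})$ time.
\end{proposition}

\begin{proposition}[\cite{Hax}]\label{prop:haxell}
If the vertices of a graph of maximum degree at most $\Delta\geq 1$ are partitioned into classes of size at least $2\Delta$, then some independent set meets every class.
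\end{proposition}

Let $q$ be a large prime, and let $\Pi$ be the point--line incidence graph of the projective plane of order $q$. We call its $2(q^2+q+1)$ vertices \emph{frames}. The graph $\Pi$ has no cycle of length less than six. Put $r=2\lfloor q^3/1000\rfloor$, and consider an instance of \textsc{2-CSP} on a $3$-regular graph with $r$ vertices. We construct a $P_5$-free graph $G$ that can be colored with $k_q=8(q^2+q+1)$ colors if and only if the instance is satisfiable.

\medskip\noindent\textbf{Wires.} A constraint on variables $x$ and $y$ is the conjunction of the \emph{clauses}
\[
(x\leq a-1)\vee(x\geq a+1)\vee(y\leq b-1)\vee(y\geq b+1)
\]
over its forbidden pairs $(a,b)$. We call the disjuncts \emph{literals}. A literal is \emph{void} if no value in the domain satisfies it. The constraint gets four \emph{wires}, one for each position in its clauses. The first wire runs from $x$ to the constraint and carries the $d$ literals $x\leq 1,\ldots,x\leq d$. The second runs from $x$ and carries $x\geq 1,\ldots,x\geq d$. The other two do the same for $y$. Thus six wires start at each variable.

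Place the $r$ variables and the $3r/2$ constraints at points of the plane, so that each point holds at most $q/100$ of them, and no point holds both a variable and a constraint. This is possible for large $q$. Then the two ends of every wire are at different points, and at most $q/16$ wires end at each point.

\begin{lemma}\label{lem:routing}
The wires can be routed along pairwise edge-disjoint paths of length four in $\Pi$.
\end{lemma}
\begin{proof}
Consider a wire between points $p$ and $p'$. Each of the $q^2$ points $z$ off the line $pp'$ gives a \emph{candidate} path, which visits $p$, the line $pz$, $z$, the line $zp'$, and $p'$.

Fix an edge of $\Pi$, between a point $w$ and a line $\ell$. A candidate uses it in one of two ways. Either $w$ is an end of its wire and $z\in\ell\setminus\{w\}$, or $z=w$ and an end of its wire lies in $\ell\setminus\{w\}$. Each way accounts for at most $q\cdot q/16$ candidates. So every candidate shares an edge with at most $q^2/2$ others. Apply Proposition~\ref{prop:haxell}, with one class for each wire.
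\end{proof}

The edges of $\Pi$ used by the wires are called \emph{links}. A link is directed along its wire, from its \emph{upstream} frame to its \emph{downstream} frame. Each wire has a \emph{relay} at each of its three inner frames.

\medskip\noindent\textbf{Gadgets.} For each link $e$ we create an independent set $L_e$ with one vertex for every literal of its wire. These vertices \emph{belong} to both frames of $e$. Every variable, relay and constraint gets a gadget at its frame, consisting of the sets $L_e$ of its links and some private vertices. Private vertices belong to that frame only. As in~\cite{Rz}, the gadgets are built from chain graphs, that is, bipartite graphs with nested neighborhoods.
\begin{itemize}
\item \emph{Variable.} Two vertices of its six sets $L_e$ are adjacent if their literals are $x\leq a$ and $x\geq b$ with $a<b$. Three private vertices form a triangle and are complete to these six sets.
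\item \emph{Relay.} Let $e$ be its incoming link and $e'$ its outgoing link. A vertex of $L_{e'}$ is adjacent to a vertex of $L_e$ if the literal of the former implies the literal of the latter. Three private vertices form a triangle and are complete to $L_e\cup L_{e'}$.
\item \emph{Constraint.} Let $L_1,\ldots,L_4$ be the sets of the last links of its four wires. There are private vertices $p_1,\ldots,p_4$, and the sets $L_j\cup\{p_j\}$ are the parts of a complete $4$-partite graph. There is also an independent set with one private vertex for each clause. A clause is adjacent to the vertices of $L_j$ whose literals are implied by its $j$-th literal. If its $j$-th literal is void, it is adjacent to all of $L_j\cup\{p_j\}$.
\item \emph{Anchor.} Every frame has one further gadget, a clique on four private vertices.
\end{itemize}
There are no other edges inside a gadget, and different gadgets at the same frame are anticomplete. Finally, we join every two vertices that belong to no common frame.

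Two distinct vertices that share two frames lie in the same set $L_e$, because each edge of $\Pi$ is used by at most one wire. They are non-adjacent in both gadgets containing $L_e$. So the rules are consistent, and the vertices belonging to a frame induce the disjoint union of its gadgets.

\begin{lemma}\label{lem:p5free}
The graph $G$ is $P_5$-free.
\end{lemma}
\begin{proof}
We first check that no gadget contains two anticomplete edges. This is clear for anchors. A variable or relay gadget is a chain graph joined completely to a triangle. In a constraint gadget, every edge has an end in one of the four parts. Two anticomplete edges would therefore both join clauses to the same part. But the neighborhoods of the clauses in one part are nested.

Suppose that $u_1,\ldots,u_5$ is an induced path in $G$. Let $T_i$ be the vertex or the edge of $\Pi$ formed by the frames of $u_i$. If $u_i$ and $u_j$ are non-adjacent, then $T_i$ and $T_j$ intersect. The union of the $T_i$ has at most five edges, so it is a forest and Proposition~\ref{prop:trees} applies. In particular, pairwise intersecting $T_i$ have a common frame.

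The subtrees $T_1,T_4,T_2,T_5$ intersect cyclically. By chordality, $T_1$ meets $T_2$ or $T_4$ meets $T_5$. By symmetry, assume the former. Since $u_1$ and $u_2$ are adjacent, they share exactly one frame $f$. Each of $T_4$ and $T_5$ meets both $T_1$ and $T_2$, so both contain $f$.

The edges $u_1u_2$ and $u_4u_5$ are anticomplete, so they lie in different gadgets at $f$. Hence $u_1$ and $u_5$ are not in a common set $L_e$, and $f$ is their only common frame. As $T_3$ meets both $T_1$ and $T_5$, it contains $f$ too. Now the whole path belongs to $f$ and connects two different gadgets at $f$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:equivalent}
The graph $G$ is $k_q$-colorable if and only if the \textnormal{\textsc{2-CSP}} instance is satisfiable.
\end{lemma}
\begin{proof}
The anchors together form a clique of size $k_q$. So in every $k_q$-coloring each frame owns the four colors of its anchor, and every vertex has a color owned by one of its frames. Conversely, an assignment of colors with this property is proper if, in every gadget, no edge is monochromatic in a color owned by the frame of that gadget.

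Suppose that the instance has a satisfying assignment. We give a vertex of $L_e$ a color of its upstream frame if its literal is true, and of its downstream frame if its literal is false. The exact colors are chosen in the gadget at that frame, as follows.

In a variable or relay gadget, the triangle gets three colors of the frame, and the link vertices assigned to this frame get the fourth. These link vertices are independent, since two true literals do not contradict each other and a true literal does not imply a false one. In a constraint gadget, $p_j$ and the false vertices of $L_j$ get the $j$-th color of the frame. Each clause gets the $j$-th color for some $j$ such that its $j$-th literal is true. Its neighbors in $L_j\cup\{p_j\}$ are then true literals, which are colored upstream. So the coloring is proper.

Conversely, take a $k_q$-coloring of $G$. Call a vertex of $L_e$ \emph{marked} if its color is owned by the upstream frame of $e$. In a variable or relay gadget, the triangle uses three colors of the frame. So the link vertices that have a color of this frame form an independent set.

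For a variable $x$, this means that the marked literals on its six links are pairwise consistent. They describe non-empty intervals of the domain, so we can give $x$ a value that satisfies all of them. For a relay, it means that a literal marked on the outgoing link is also marked on the incoming link, since its two copies are adjacent. Hence every marked literal is true.

Finally, consider a constraint gadget. The clique $p_1,\ldots,p_4$ uses all four colors of the frame, so every unmarked vertex of $L_j$ has the color of $p_j$. Each clause has the color of some $p_j$. Then its $j$-th literal is not void, and the copy of this literal in $L_j$ is a neighbor of the clause. That copy is therefore marked, and the literal is true. Thus all clauses are satisfied.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a large $k$, and let $q$ be the largest prime with $k_q\leq k$. By Bertrand's postulate $q=\Theta(\sqrt k)$, so $r=\Theta(k^{3/2})$. Given a \textsc{2-CSP} instance on a $3$-regular graph with $r$ vertices, construct $G$ and add $k-k_q$ universal vertices. By Lemmas~\ref{lem:p5free} and~\ref{lem:equivalent}, the resulting graph is $P_5$-free, and it is $k$-colorable if and only if the instance is satisfiable.

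As $k$ is fixed, the routing can be found by exhaustive search in constant time. The graph has $\OO(d^2)$ vertices and is built in $d^{\OO(1)}$ time, with an exponent independent of $k$. An $\OO(n^{\alpha k^{3/2}/\log k})$-time algorithm for \kcol\ would therefore solve the instance in $\OO(d^{2\alpha k^{3/2}/\log k})+d^{\OO(1)}$ time. If $\alpha$ is a small enough absolute constant and $k$ is large enough, this contradicts Proposition~\ref{prop:csp}.
\end{proof}

\end{document}
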